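# Sharp error rates for support points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Support points are the $n$-point sets closest in energy distance to a distribution $F$ on $\mathbb R^p$. Mak and Joseph proved that their integration error beats Monte Carlo by a logarithmic factor. For every $p\ge2$, we determine this error in three regimes. First, the minimal energy distance, which is the squared worst-case error on the native space, equals $(c_p\int f^{1-1/p}+o(1))\,n^{-1-1/p}$, where $f$ is the density of the absolutely continuous part of $F$. This needs only a tail condition, and that condition cannot be weakened. Second, for normal and similar targets, integrands with $t$ derivatives have error $n^{-\min(t/p,1)}$ up to logarithms, which is optimal among equal-weight rules. Third, for a class of integrands with $p+1$ derivatives, the error itself is $O(n^{-1-1/p})$, and we compute its leading term.

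## 1. Introduction

This paper studies how accurately support points integrate. These points were introduced by Mak and Joseph [15] as minimizers of the energy distance $E(F,F_n)$ between $F$ and the empirical distribution $F_n$ of $n$ points. Write $I(g;F,F_n)=|\int g\,d[F_n-F]|$, and let $\mathcal G_p$ be the native space of the negative distance kernel. The worst-case error over the unit ball of $\mathcal G_p$ is $\sqrt{E(F,F_n)}$. Under a moment condition and an eigenvalue condition with exponent $\alpha>1$, Theorem 5 of [15] gives
$$I(g;F,F_n)=O\{\|g\|_{\mathcal G_p}\,n^{-1/2}(\log n)^{-(\alpha-1)/2}\}.\tag{1}$$
The simulations in [15] suggest faster decay, and a tighter rate is left there as an open problem.

Two lines of work bear on this problem. The first concerns the minimal energy. Colasanto, Focardi, Fornasier and Mattesini [7] found its order for compactly supported Ahlfors regular measures, extending classical results on spheres [1, 2]. For full-dimensional measures the order is $n^{-1-1/p}$. Exact limits are known for Zador's quantization problem [10] and for singular Riesz kernels in the Coulomb and super-Coulomb range [18]. Lee and Rose [13] obtain the limit for uniform backgrounds on cubes, given a universally optimal lattice with sharp certificates. For the distance kernel their theorem requires $p\le2$.

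The second line concerns errors smaller than the worst case. Chen et al. [5] showed, for smooth kernels, that stationary point sets integrate a fixed function with error of smaller order than the worst-case error. On the sphere, Brauchart et al. [4] observed numerically that distance-maximizing points remain efficient beyond their native smoothness.

We prove an exact limit for general $F$ in every dimension $p\ge2$ (Theorem 1). We then show that smooth integrands enjoy rates which are faster by a power of $n$ (Theorems 2 and 3). The key to the latter is that the potential of a minimizer solves an obstacle problem with a Lipschitz obstacle. A manuscript titled *Optimal quantization for Riesz MMDs* is cited in [20]; we have not seen it and cannot compare with it.

Section 2 contains the results and proofs, and Section 3 lists what remains open.

## 2. Support points

### 2.1 Definition

Throughout, $p\ge2$ and
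$$\beta=1-1/p,\quad s=(p+1)/2,\quad h=n^{-1/p},\quad K(x)=-|x|,\quad\langle x\rangle=1+|x|.$$
Lebesgue measure is $\lambda$, and $B_r=B(0,r)$. The distribution $F$ has finite mean, $f$ is the density of its absolutely continuous part, and $S(t)=F\{|x|>t\}$. A *configuration* is a finite sum of unit point masses.

Put $\hat\mu(\xi)=\int e^{-2\pi i\xi\cdot x}d\mu(x)$. For a signed measure of mass zero with finite first moment, we have the standard identities (see [21])
$$\|\mu\|^2:=\iint K(x-y)\,d\mu\,d\mu=a_p\int\frac{|\hat\mu(\xi)|^2}{|\xi|^{p+1}}d\xi=a_p'\int_{\mathbb S^{p-1}}\int_{\mathbb R}\mu\{\omega\cdot x>t\}^2\,dt\,d\omega,\tag{2}$$
where $a_p=\Gamma(s)/(2\pi^{s+1})$ and $a_p'>0$.

**Definition 1 (Support points).** Support points of $F$ minimize $E(F,F_n)=\|F_n-F\|^2$ over $x_1,\dots,x_n\in\mathbb R^p$. The minimum is denoted by $\mathcal E_n(F)$.

Minimizers exist, since the last expression in (2) diverges when a point escapes to infinity. For any choice of minimizer we write $X=\sum_i\delta_{x_i}$ and $\mu=X-nF$, so that $\|\mu\|^2=n^2\mathcal E_n(F)$.

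**Definition 2 (Periodic constant).** Let $\|\nu\|_{\mathbb T}^2=a_p\sum_{k\in\mathbb Z^p\setminus0}|k|^{-p-1}|\hat\nu(k)|^2$, and set
$$c_p=\inf\{m^{-\beta}\|P\|_{\mathbb T}^2:\ m\ge1,\ P\text{ a configuration of }m\text{ points}\}.$$

This constant is positive. Indeed, nonnegativity of the Fejér kernel gives $\sum_{|k|_\infty<N}|\hat P(k)|^2\ge mN^p$, as in [16], and one takes $N=\lceil(2m)^{1/p}\rceil$.

### 2.2 Theoretical properties

#### 2.2.1 The exact worst-case error

**Theorem 1 (Exact asymptotics).**

(a) For every $F$, $\ \liminf_n n^{1+1/p}\mathcal E_n(F)\ge c_p\int f^\beta$.

(b) If
$$\int_0^\infty S(t)^{1-1/p}\,dt<\infty,\tag{3}$$
then
$$\lim_{n\to\infty}n^{1+1/p}\mathcal E_n(F)=c_p\int f^{1-1/p}\,dx<\infty.$$

(c) Let $S_0:[0,\infty)\to[0,1]$ be nonincreasing and integrable, with $\int S_0^\beta=\infty$. Then some $F$ has $S\le S_0$ on $[1,\infty)$ and $n^{1+1/p}\mathcal E_n(F)\to\infty$.

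Condition (3) follows from any moment of order greater than $p/(p-1)$, and so from the third moment assumed for (1). The proof relies on two lemmas. The first is a form of stratified sampling.

**Lemma 1 (Rounding).** Let $\nu$ be a positive measure of mass $M$. The constants below depend only on $p$.

(a) Suppose $\nu$ is carried by finitely many disjoint cubes of total volume $V$. There are a measure $\nu'\le\nu$, with mass $\lfloor\nu(Q)\rfloor$ in each cube $Q$, and a configuration $Z$ of the same total mass, such that
$$\|Z-\nu'\|^2+\|Z-\nu'\|_{\mathbb T}^2\le CV^{1/p}M^\beta.$$

(b) Suppose $M$ is an integer and $\nu$ has finite first moment. Put $m(t)=\nu\{|x|>t\}$. Some $M$-point configuration $Z$ satisfies
$$\|Z-\nu\|^2\le C\int_0^\infty\min\{m(t),m(t)^\beta\}\,dt.$$

*Proof.* Given probability measures $\nu_i$, form $Z$ by drawing one point independently from each. Then
$$\mathbb E\Big\|Z-\sum_i\nu_i\Big\|^2=\sum_i\iint|x-y|\,d\nu_i\,d\nu_i.\tag{4}$$
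A constant times this sum also bounds the periodic version, because $\|\delta_x-\delta_y\|_{\mathbb T}^2\le C|x-y|$.

A cube of side $\ell$ and mass $m\ge1$ has a subcube of side $\ell/\lfloor m^{1/p}\rfloor$ and mass at least one. Remove a probability measure from that subcube, and repeat until the mass is below one. The removed measures contribute at most $C\ell m^\beta$ to (4). Summing over cubes with Hölder's inequality proves (a).

For (b), do this in each shell $2^{j-1}<|x|\le2^j$, $j\in\mathbb Z$, whose mass $m_j$ is at least one. The remainder has integer mass, and we split it into equal probability measures. These contribute at most twice its first moment, hence at most $2\sum_j2^j\min(1,m_j)$. The total is at most $C\sum_j2^j\min(m_j,m_j^\beta)$, which gives (b). ∎

Now fix a small $\varepsilon>0$ and let $Q_0=[0,1)^p$. Choose $\chi\in C_c^\infty((0,1)^p)$ with $0\le\chi\le1$ and $\chi=1$ on an open cube $Q'$ of volume $1-\varepsilon$. Define
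$$N(\nu)^2=\|\chi\nu\|_{\mathbb T}^2+\Big|\int\chi\,d\nu\Big|^2,\qquad b(t)=\inf_YN(Y-t\lambda)^2,$$
where $Y$ ranges over all configurations. The seminorm $N$ is bounded by a constant times total variation on $Q_0$.

**Lemma 2 (Local lower bound).** $\liminf_{t\to\infty}t^{-\beta}b(t)\ge c_p-C\varepsilon^{\beta/2}$, with $C$ depending only on $p$.

*Proof.* It suffices to consider sequences with $N(Y_t-t\lambda)^2=O(t^\beta)$. Every Fourier coefficient of $\chi Y_t/t$ then converges to that of $\chi\lambda$. These measures therefore converge weakly on the torus, and $Y_t(Q')\ge(1-\varepsilon-o(1))t$.

On $Q_0$, let $\tau=\chi Y_t+t(1-\chi)\lambda+\vartheta\lambda$, where $\vartheta\in[0,1)$ makes the mass an integer $m\sim t$. The measure $\tau-Y_t|_{Q'}$ is positive, with integer mass at most $(\varepsilon+o(1))t$. Round it to $Z$ by Lemma 1(a). Since $\|\tau\|_{\mathbb T}\le N(Y_t-t\lambda)$, for large $t$ we get
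$$(c_pm^\beta)^{1/2}\le\big\|Y_t|_{Q'}+Z\big\|_{\mathbb T}\le N(Y_t-t\lambda)+C(\varepsilon t)^{\beta/2}.\qquad∎$$

*Proof of Theorem 1(a).* Let $\mu_{z,\ell}$ be the image of $\mu$ under $x\mapsto(x-z)/\ell$. Plancherel's theorem in $z$ gives
$$\ell^{1-p}\int N(\mu_{z,\ell})^2dz=a_p\int\frac{|\hat\mu(\xi)|^2}{|\xi|^{p+1}}W(\ell\xi)\,d\xi,$$
$$W(\eta)=|\eta|^{p+1}\Big(a_p^{-1}|\hat\chi(-\eta)|^2+\sum_{k\ne0}|k|^{-p-1}|\hat\chi(k-\eta)|^2\Big).$$
By Parseval's identity, $\sum_k|\hat\chi(k-\eta)|^2=\int\chi^2<1$. Since $\hat\chi$ decays rapidly, $W$ is bounded, tends to $0$ at the origin, and tends to $\int\chi^2$ at infinity. Thus $W\le1$ outside a fixed annulus, and
$$\int_1^TW(R\eta)\,\frac{dR}R\le\log T+C_\chi\quad\text{for all }\eta\text{ and }T>1.$$
Taking $\ell=Rh$ and using $h^{1-p}=n^\beta$, we obtain
$$(\log T+C_\chi)\,n^{-\beta}\|\mu\|^2\ge\int_{\mathbb R^p}\int_1^TR^{1-p}N(\mu_{z,Rh})^2\,\frac{dR}R\,dz.$$

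For almost every $z$, the differentiation theorem shows that $(nF)_{z,Rh}\to R^pf(z)\lambda$ in total variation on $Q_0$, for each $R$. Hence $\liminf_nN(\mu_{z,Rh})^2\ge b(R^pf(z))$. Apply Fatou's lemma as $n\to\infty$, divide by $\log T$, and apply it again as $T\to\infty$. Lemma 2 gives
$$\liminf_n n^{-\beta}\|\mu\|^2\ge(c_p-C\varepsilon^{\beta/2})\int f^\beta.$$
Let $\varepsilon\to0$. ∎

*Proof of Theorem 1(b).* Finiteness of $\int f^\beta$ follows from (a) and Lemma 1(b). For the upper bound we use randomly translated periodic patterns, as in floating-crystal constructions (see [14]), and round whatever is left over.

*Step 1: one block.* Choose $P$ with $m$ points and $\|P\|_{\mathbb T}^2\le(c_p+\varepsilon)m^\beta$. For a large integer $J$, let $P_J=(P+\mathbb Z^p+U)/J$, where $U$ is uniform on $Q_0$. Its intensity is $M=mJ^p$.

Let $\chi_J$ be the convolution of $\chi$ with the uniform distribution on the centered cube of side $1/J$. Then $\hat\chi_J$ vanishes on $J\mathbb Z^p\setminus0$. By Poisson summation, $\zeta=\chi_J(P_J-M\lambda)$ has total mass zero, $\mathbb E\zeta=0$, and
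$$\mathbb E\|\zeta\|^2=a_pJ^{2p}\sum_{k\ne0}|\hat P(k)|^2\int\frac{|\hat\chi_J(\xi-Jk)|^2}{|\xi|^{p+1}}d\xi.$$
We have $|\hat\chi_J(\xi-Jk)|\le\min(1,C|\xi|)\,|\hat\chi(\xi-Jk)|$. So the integral is at most $(\int\chi^2+o(1))|Jk|^{-p-1}$ as $J\to\infty$, uniformly in $k$.

Fix $J$ so large that $\mathbb E\|\zeta\|^2\le(c_p+\varepsilon)M^\beta$, that $\chi_J$ is supported in $Q_0$, and that at least $(1-3\varepsilon)M$ points of $P_J$ always lie in $\{\chi_J=1\}$.

*Step 2: placing the blocks.* Choose finitely many disjoint compact sets $A_i$ and numbers $f_i>0$ such that $\sum f_i1_{A_i}\le f$ and $\sum f_i\lambda(A_i)\ge\int f-\varepsilon$. For each $i$, take a cubic grid whose side $\ell_i$ satisfies $M\ell_i^{-p}=(1-\varepsilon)nf_i$.

The cubes meeting $A_i$ have total volume $\lambda(A_i)+o(1)$ as $n\to\infty$. After discarding cubes of total volume $o(1)$, each remaining cube $Q$ satisfies $\lambda(Q\setminus A_i)=o(1)\lambda(Q)$, uniformly. Put in each an independent rescaled copy $\zeta_Q=\chi_Q(P_Q-M\ell_i^{-p}\lambda)$ of $\zeta$. The cross terms have mean zero, and $\ell_iM^\beta=\ell_i^p(M\ell_i^{-p})^\beta$. So we can fix a realization with
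$$\Big\|\sum_Q\zeta_Q\Big\|^2\le(c_p+\varepsilon)\,n^\beta\Big(\int f^\beta+o(1)\Big).\tag{5}$$

The background $\nu_2=\sum_QM\ell_i^{-p}\chi_Q\lambda$ need not lie below $nF$, so we modify it. On each $Q$, choose a polynomial $\pi_Q$ of degree at most $p$ such that $\pi_Q\chi_Q1_{A_i}$ and $\chi_Q$ have the same moments up to degree $p$. After rescaling, this linear system is an $o(1)$ perturbation of a fixed positive definite system whose solution is $1$. Hence $\pi_Q=1+o(1)$ uniformly on $Q$, and for large $n$,
$$\nu_1:=\sum_QM\ell_i^{-p}\pi_Q\chi_Q1_{A_i}\lambda\le nf\lambda.$$

Let $d$ be the density of the part of $\nu_1-\nu_2$ belonging to the $i$th grid. Then $\|d\|_2=o(n)$, and $d$ is orthogonal on each cube to polynomials of degree at most $p$. The Poincaré inequality gives $|\int d\,\phi\,dx|\le C\ell_i^{p+1}\|d\|_2\|\nabla^{p+1}\phi\|_2$. By duality, $\int|\hat d|^2|\xi|^{-2p-2}\le C\ell_i^{2p+2}\|d\|_2^2$. Cauchy–Schwarz then gives $\|d\lambda\|^2\le C\ell_i^{p+1}\|d\|_2^2$. Therefore $\|\nu_1-\nu_2\|^2=o(n^\beta)$.

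*Step 3: the remainder.* All but $\varepsilon$ of the singular part $F_{\rm s}$ lies in finitely many disjoint cubes of total volume at most $\varepsilon$. Lemma 1(a) gives $\nu_0\le nF_{\rm s}$, omitting mass at most $\varepsilon n+O(1)$, and a configuration $Z_0$ with $\|Z_0-\nu_0\|^2\le C\varepsilon^{1/p}n^\beta$.

Let $X_0$ collect the points of the $P_Q$ at which $\chi_Q=1$. The measure
$$\tau=(nF-\nu_0-\nu_1)+\Big(\sum_Q\chi_QP_Q-X_0\Big)$$
is positive, with integer mass at most $C\varepsilon n$. Also $\tau\{|x|>t\}\le nS(t-1)$ for large $n$, because $\sum\chi_QP_Q$ is obtained from $\nu_1$ by moving mass within small cubes. Lemma 1(b) gives $Z$ with
$$\|Z-\tau\|^2\le Cn^\beta\int_0^\infty\min\{C\varepsilon,S(t-1)\}^\beta\,dt.$$
By (3), this integral tends to zero with $\varepsilon$. Finally, $X_0+Z_0+Z$ has $n$ points, and
$$X_0+Z_0+Z-nF=\sum_Q\zeta_Q+(\nu_2-\nu_1)+(Z_0-\nu_0)+(Z-\tau).$$
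Use the triangle inequality and (5), then let $n\to\infty$ and $\varepsilon\to0$. ∎

*Proof of Theorem 1(c).* For $j\ge1$, spread mass $m_j=S_0(2^j)-S_0(2^{j+1})$ uniformly on $2^{j-1}<|x|\le2^j$. Spread the rest on $B_1$. Then $S\le S_0$ on $[1,\infty)$, and
$$\infty=\sum_j2^jS_0(2^j)^\beta\le\sum_j2^j\sum_{i\ge j}m_i^\beta\le2\sum_i2^im_i^\beta\le C\int f^\beta.$$
Now apply (a). ∎

Heavier tails change the exponent. If $S(t)\asymp t^{-r}$ at infinity, with $1<r<p/(p-1)$, then $\mathcal E_n(F)\asymp n^{-2+1/r}$. The upper bound is Lemma 1(b). For the lower bound, integrality gives $|\mu\{\omega\cdot x>t\}|\ge nF\{\omega\cdot x>t\}$ once $nS(t)\le1/2$. The average of the right side over $\omega$ is at least $cnS(2t)$, and (2) gives the claim.

The constant $c_p$ can be evaluated in special dimensions.

**Corollary 1.** Suppose a lattice $\Lambda$ of covolume one minimizes the energy per point of every Gaussian among periodic configurations of density one. Then
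$$c_p=a_p\sum_{y\in\Lambda^*\setminus0}|y|^{-p-1}.$$

*Proof.* Compare $\Lambda$ with $m^{1/p}(P+\mathbb Z^p)$. By Poisson summation, for all $t>0$,
$$m^{-2}\sum_{k\ne0}|\hat P(k)|^2e^{-t|k|^2m^{-2/p}}\ge\sum_{y\in\Lambda^*\setminus0}e^{-t|y|^2}.$$
Integrating against $t^{s-1}dt$ gives the lower bound. For the upper bound, let $P+\mathbb Z^p$ run through lattices containing $\mathbb Z^p$. Up to scaling these are dense among all lattices, and the sum depends continuously on the lattice. ∎

The hypothesis holds for $E_8$ and the Leech lattice [6]. It is announced for the triangular lattice in [17], which would give $c_2\approx0.2253$. Nothing else here depends on that preprint.

For illustration, the standard normal distribution has $\mathcal E_n(F)\sim c_p\sqrt{2\pi}\,\beta^{-p/2}n^{-1-1/p}$.

#### 2.2.2 A pointwise bound for the potential

To go beyond the worst case, we study the bounded continuous function $u=K*\mu$. Moving $x_i$ to $y$ changes $\|\mu\|^2$ by $2\{u(y)-u(x_i)+|y-x_i|\}$, which must be nonnegative. Define
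$$\psi(y)=\max_i\{u(x_i)-|y-x_i|\},\qquad w=u-\psi.$$
Then
$$\psi\text{ is 1-Lipschitz},\qquad w\ge0,\qquad w(x_i)=0\text{ for all }i.\tag{6}$$

We collect some standard Fourier facts. Let $L$ be the multiplier $a_p^{-1}|\xi|^{p+1}$, a positive multiple of $(-\Delta)^s$. Then $LK=\delta_0$ and $Lu=\mu$. Off the diagonal, the kernel of $L$ is a multiple of $|x-y|^{-2p-1}$, and the multiple is zero for odd $p$.

For $\phi\in C_c^\infty$ we have $L\phi=O(\langle x\rangle^{-2p-1})$ and $\int L\phi=0$. Put $\mathcal T(U)=\int|U(x)|\langle x\rangle^{-2p-1}dx$. It follows that, for every constant $c$,
$$\Big|\int\phi\Big(\frac{x-z}\rho\Big)d\mu(x)\Big|\le C_\phi\,\rho^{-1}\,\mathcal T\big(u(z+\rho\,\cdot)-c\big).\tag{7}$$
Here $C_\phi$ is a constant times a fixed Schwartz norm of $\phi$.

The native semi-inner product is $[\phi,\phi']=a_p^{-1}\int_{\xi\ne0}|\xi|^{p+1}\hat\phi\,\overline{\hat\phi'}\,d\xi$, and we write $[\phi]^2=[\phi,\phi]$. We use it on sums of constants, $H^s$ functions, and potentials $K*\nu$ with $\nu$ as in (2). It satisfies $[K*\nu,\phi]=\int\phi\,d\nu$. Hence
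$$\Big|\int\phi\,d\mu\Big|\le[\phi]\,\|\mu\|,\qquad|\phi(x)-\phi(y)|\le[\phi]\sqrt{2|x-y|}.\tag{8}$$
Since $\|\mu\|^2=O(n)$ by Lemma 1, any fixed open set of positive $F$-measure contains a support point for large $n$.

Fix a radial $\theta\in C_c^\infty(B_2)$ with $0\le\theta\le1$ and $\theta=1$ on $B_1$. The function $\varphi=L((1-\theta)K)=\delta_0-L(\theta K)$ is smooth, and it and all its derivatives are $O(\langle x\rangle^{-2p-1})$.

**Lemma 3.** Let $U$ be bounded and continuous, with $LU$ a finite measure, and let $H=\mathcal T(U)+|LU|(B_4)$. For $\chi\in C_c^\infty(B_2)$,
$$[\chi U]^2\le C_\chi\,H^{2-1/(p+1)}\,\|\chi U\|_1^{1/(p+1)}.$$

*Proof.* We have $U=(\theta K)*LU+\varphi*U$. On $B_2$ the first term involves only $LU|_{B_4}$. Since $\widehat{\theta K}=O(\langle\xi\rangle^{-p-1})$, we get
$$|\widehat{\chi U}(\xi)|\le\min\{\|\chi U\|_1,\ CH\langle\xi\rangle^{-p-1}\}.$$
Integrate, splitting at $|\xi|^{p+1}=H/\|\chi U\|_1$. ∎

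The next lemma improves a crude bound on $u$ at one scale to the sharp bound on $w$.

**Lemma 4 (Distance to the obstacle).** There are $\varepsilon_0,C>0$, depending only on $p$, with the following property. Suppose $nF$ has a density between $a/2$ and $2a$ on $B(z,8\rho)$, and
$$\rho+\mathcal T\big(u(z+\rho\,\cdot)-\psi(z)\big)\le\varepsilon_0\,a\rho^{p+1}.\tag{9}$$
Then $w(z)\le Ca^{-1/p}$.

*Proof.* We iterate a Caccioppoli inequality. Let $\rho_j=4^{-j}\rho$ and $\delta_j=1/(a\rho_j^p)$, and put
$$U_j(x)=\frac{u(z+\rho_jx)-\psi(z)}{a\rho_j^{p+1}},\qquad e_j=[\theta U_j]^2+\|\theta U_j\|_1,\qquad T_j=\int_{|x|>1}\frac{|U_j|}{|x|^{2p+1}}.$$
On $B_8$ we have $LU_j=Z_j-\varrho_j$, where $Z_j$ is a positive measure on the rescaled points and $1/2\le\varrho_j\le2$. By (6), $U_j\ge-\delta_j$ on $B_1$, and $U_j\le\delta_j$ at the atoms of $Z_j$ in $B_1$.

Testing $LU_0$ against $\theta(\cdot/4)$ gives $Z_0(B_4)\le C$. By (9) and Lemma 3, $\delta_0$, $T_0$ and $e_0$ are therefore as small as we wish when $\varepsilon_0$ is small.

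We claim that, if $e_j\le1$ and $T_j$ is below a small constant, then
$$e_{j+1}\le C_1\big(\delta_j+e_j^{1+1/(2p+1)}\big),\qquad T_{j+1}\le T_j+C_1e_j.\tag{10}$$
The second inequality holds because $T_{j+1}=\int_{|x|>1/4}|U_j||x|^{-2p-1}$.

For the first, drop the index $j$ and put $V=\theta U$, which lies in $H^s$ by Lemma 3. Take $\chi\in C_c^\infty(B_{3/4})$ equal to one on $B_{1/2}$. Testing against $\chi^2$ gives $\int\chi^2dZ\le C$. Testing against mollifications of $\chi^2U$ and passing to the limit gives
$$[\chi^2V,V]=\int\chi^2U\,dZ-\int\chi^2U\varrho-\int\chi^2U\,L((1-\theta)U).$$
The first term is at most $C\delta$. In the second we use $U\ge|U|-2\delta$. The third is at most $CT\int\chi^2|U|$ in absolute value. Thus, for small $T$,
$$[\chi^2V,V]+\tfrac14\int\chi^2|U|\le C\delta.$$

Next,
$$\big||\xi|^{p+1}-|\eta|^{p+1}\big|\le C\langle\xi-\eta\rangle^{p+1}\langle\xi\rangle^{p/2}\langle\eta\rangle^{p/2}.$$
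So $\chi L-L\chi$ is bounded from $H^{p/2}$ to $H^{-p/2}$. For any $N\ge1$, splitting frequencies at $N$ gives
$$\big|[\chi V]^2-[\chi^2V,V]\big|\le C\|V\|_{H^{p/2}}^2\le C\big(N^{2p}\|V\|_1^2+N^{-1}[V]^2\big).$$
The choice $N=e_j^{-1/(2p+1)}$ bounds this by $Ce_j^{1+1/(2p+1)}$. Finally, $\theta U_{j+1}$ is a fixed rescaling of $\theta(4\,\cdot)\chi V$, so $e_{j+1}\le C([\chi V]^2+\int\chi^2|U|)$. This proves (10).

Choose a small $\varepsilon_1$, and then $\varepsilon_0$ so that $\delta_0,T_0,e_0\le\varepsilon_1$. Let $J$ be the last index with $\delta_J\le\varepsilon_1$. Since $\delta_{j+1}=4^p\delta_j$, induction using (10) gives
$$e_j\le C_1\delta_j+2^{-j}\varepsilon_1,\qquad T_j\le C\varepsilon_1\qquad(j\le J).$$
By (8), $|U_J(0)|\le C$. As $a\rho_J^p\le4^p/\varepsilon_1$, we conclude that $w(z)=a\rho_J^{p+1}U_J(0)\le Ca^{-1/p}$. ∎

#### 2.2.3 Error rate for smooth integrands

For $t>0$ and $k\ge0$, let $\|g\|_{t,k}=\sup_z\langle z\rangle^{-k}\|g\|_{C^t(B(z,1))}$, where $C^t$ is the usual Hölder space. This norm allows polynomial growth, so moments are covered.

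**Theorem 2 (Smooth integrands).** Suppose $F$ has a positive, locally Lipschitz density which satisfies, for some positive constants,
$$|\nabla\log f(x)|\le C\langle x\rangle^b,\qquad f(x)\le Ce^{-c|x|^\alpha}.$$
For all $t>0$ and $k\ge0$ there is $C'=C'(F,t,k)$ such that, for large $n$, support points satisfy
$$I(g;F,F_n)\le\|g\|_{t,k}\;n^{-\min(t/p,\,1)}(\log n)^{C'}.$$
No equal-weight rule improves this worst-case rate by more than a power of $\log n$.

The hypothesis holds for nondegenerate normal distributions, their finite mixtures, and products of Laplace or logistic laws.

*Proof.* In this proof, $\lesssim$ denotes an inequality up to a fixed power of $\log n$.

Let $R=(\log n)^{2/\alpha}$. For large $n$ we have $nf<1$ outside $B_R$, and $n\int_{|x|>R}\langle x\rangle^ldF\to0$ for every $l$. Let $\rho=c'R^{-b}$ with $c'$ small, so that $f$ varies by at most a factor of two on $B(z,10\rho)$ whenever $|z|\le3R$.

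Some support point, say $x_1$, lies in $B_R$. Subtract a constant from $u$ and $\psi$ so that both vanish at $x_1$. Then $|\psi(x)|\le|x|+R$. We first show that the finite quantity
$$M=1+\sup_x\langle x\rangle^{-1/2}|u(x)|$$
satisfies $M\lesssim1$.

*Step 1: high density.* For $|z|\le R$, the left side of (9) is at most $CMR$. Put $A=C_2MR\rho^{-p-1}\lesssim M$, with $C_2$ large. Lemma 4 gives
$$w\le C(nf)^{-1/p}\quad\text{and}\quad|u|\lesssim1\qquad\text{on }\{nf\ge A\}.\tag{11}$$

*Step 2: low density.* If $|z|\le3R$ and $nf(z)\le8A$, then (7) applied to $\theta((x-z)/(4\rho))$ gives
$$|\mu|(B(z,4\rho))\lesssim M.\tag{12}$$
Since $\mu$ has mass zero, (7) applied to $\theta_R=\theta(\cdot/R)$ gives $|\mu|\{|x|>2R\}\lesssim M$. A covering by $\lesssim1$ balls then yields $|\mu|\{nf\le4A\}\lesssim M$.

*Step 3: remote points.* Suppose $r=|x_i|\ge10R$, and put $\omega=x_i/r$. Define $\phi(y)=1-\omega\cdot(x_i-y)/|x_i-y|$ for $y\ne x_i$, and $\phi(x_i)=2$. Then $0\le\phi\le2$.

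Differentiating the inequality $u(x_i-\tau\omega)-u(x_i)\ge-\tau$ at $\tau=0^+$ gives $\int\phi\,d\mu\le1$. Hence
$$2\le\int(1-\theta_R)\phi\,dX\le1+\Big|\int\theta_R\phi\,d\mu\Big|+o(1).$$
On $B_{2R}$, $\phi$ is a smooth function of $y/r$ which vanishes to second order at zero. By (7), the last integral is $\lesssim M/r^2$. Therefore
$$\max_i|x_i|\lesssim M^{1/2}.\tag{13}$$

*Step 4: closing the estimate.* Take a smooth nonnegative partition of unity $\chi_j=\chi((\cdot-z_j)/\rho)$, where the $z_j$ form a grid and $\chi$ is supported in $B_1$. Call $j$ *inner* if $nf(z_j)\ge2A$. There are $\lesssim1$ inner indices.

Let $\eta=1-\sum_{\rm inner}\chi_j$ and $u_0=\eta u$. Then $nf\le4A$ on the support of $\eta$, and $|u-u_0|\lesssim1$ by (11). We have
$$[u_0]^2=\int\eta u\,d\mu-\sum_{\rm inner}[u_0,\chi_ju].$$
By (6), $\int\eta w\,d\mu\le0$. So the first term is at most $\int\eta\psi\,d\mu$, which is $\lesssim M^{3/2}$ by Step 2 and (13). The terms of the sum are of two kinds.

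- If $nf(z_j)>8A$, then $u_0$ vanishes on $B(z_j,10\rho)$. The off-diagonal kernel of $L$ gives $|[u_0,\chi_ju]|\lesssim M$.
- If $2A\le nf(z_j)\le8A$, apply Lemma 3 to $u(z_j+\rho\,\cdot)$. By (11) and (12), $[\chi_ju]^2\lesssim M^{2-1/(p+1)}$.

Cauchy–Schwarz now gives $[u_0]^2\lesssim M^{2-1/(p+1)}$. Since $u_0(x_1)=0$, (8) yields
$$M\lesssim1+[u_0]\lesssim M^{1-1/(2p+2)}.$$
Thus $M\lesssim1$.

*Step 5: discrepancy at every scale.* We claim that, for fixed $\phi\in C_c^\infty(B_2)$,
$$\Big|\int\phi\Big(\frac{x-z}r\Big)d\mu(x)\Big|\lesssim1\qquad(z\in\mathbb R^p,\ 0<r\le1).\tag{14}$$
For $|z|>3R$ this follows from Step 2. For $|z|\le3R$ and $r\ge\rho$ it follows from (7). Otherwise put $a=nf(z)$. If $a<2A$, use (12).

If $a\ge2A$, then $|u(x)-\psi(z)|\lesssim|x-z|+a^{-1/p}$ for all $x$. This follows from (11) inside $B(z,\rho)$, and from $M\lesssim1$ outside. So (7) gives the bound whenever $r\ge a^{-1/p}$. Taking $\phi=\theta$ and $r=2a^{-1/p}$ shows that $|\mu|(B(z,2a^{-1/p}))\lesssim1$, which covers all smaller $r$.

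*Step 6: integration.* We may assume $t\le p$ and $\|g\|_{t,k}=1$. By (13), all points lie in a ball $B_{R'}$ with $R\le R'\lesssim1$. Multiplying $g$ by $\theta(\cdot/R')$ changes $\int g\,d\mu$ by $o(1)$. We may therefore assume that both the $C^t$ norm of $g$ and the volume of its support are $\lesssim1$.

Choose an even $\phi\in C_c^\infty(B_1)$ with integral one and vanishing moments of orders $1,\dots,p$. Put $\phi_r=r^{-p}\phi(\cdot/r)$ and $g_r=g*\phi_r*\phi_r$. By Taylor's theorem and (14),
$$\Big|\int(g_r-g_{2r})\,d\mu\Big|\le\|g*(\phi_r-\phi_{2r})\|_1\,\|\mu*(\phi_r+\phi_{2r})\|_\infty\lesssim r^{t-p}.$$
Also $|\int g_1d\mu|\lesssim1$ and $|\int(g-g_r)d\mu|\lesssim nr^t$. Summing over dyadic scales down to $r\asymp h$ gives $|\int g\,d\mu|\lesssim n^{1-t/p}$, as required.

*Optimality.* Consider any $n$ points. Divide the unit cube into equal subcubes, numbering at least $2n$ and at most $Cn$. Put a bump of height $c\,h^t$ in each empty one. This classical construction gives error at least $c\,n^{-t/p}$.

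Next choose $z$ with $nf(z)=1$. If $B(z,\rho)$ contains a point, then $\theta((\cdot-z)/\rho)$ has error at least $1/(2n)$. If it does not, then $\theta(2(\cdot-z)/\rho)$ has error at least $c\rho^p/n$. Both functions have norm $\lesssim1$. ∎

#### 2.2.4 The limiting error

The barrier $n^{-1}$ in Theorem 2 comes from the tails of $F$. When $Lg$ is supported in the bulk, the error is smaller still.

**Theorem 3 (Limiting error).** Assume (3). Let $\Omega$ be a connected open set on which $F$ has a smooth positive density, let $D\subset\Omega$ be compact, and let $1<q<\infty$. Suppose $g=K*\sigma$, where $\sigma\in L^q$ is supported in $D$ and $\int\sigma=0$. Then support points satisfy
$$I(g;F,F_n)\le C\|\sigma\|_q\,n^{-1-1/p},\tag{15}$$
with $C$ independent of $\sigma$ and $n$. Moreover,
$$\lim_{n\to\infty}n^{1+1/p}\int g\,d[F_n-F]=-\frac{p-1}{2p}\,c_p\int f^{-1/p}\sigma\,dx.\tag{16}$$

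For odd $p$, $L$ is a differential operator. The theorem then covers every $g\in W^{p+1,q}$ supported in $D$, with $\sigma=Lg$.

The proof transports the points by $\Phi_t=\mathrm{id}+tv$, a method used for Coulomb gases by Leblé and Serfaty [12]. It needs the following commutator estimate; related estimates appear in [19, 20].

**Lemma 5.** Let $v\in C_c^\infty(\mathbb R^p;\mathbb R^p)$ and $A(t)=\|(\Phi_t)_\#\mu\|^2$. Then $|A''(t)|\le C_v\|\mu\|^2$ for $|t|\le t_v$, where $t_v>0$ depends only on $v$.

*Proof.* We have $A''(t)=\iint k\,d\mu\,d\mu$, where $k(x,y)=-\partial_t^2|\Phi_t(x)-\Phi_t(y)|$ is bounded. Let $\chi\in C_c^\infty$ equal one on a large ball containing the support of $v$. Then
$$k=\chi(x)\chi(y)k+(1-\chi(y))k+(1-\chi(x))k.$$

Write $v(x)-v(y)=J(x,y)(x-y)$ with $J$ smooth. For small $t$, the first piece equals $H(x,y,x-y)$, where $H(x,y,z)$ is compactly supported in $(x,y)$, homogeneous of degree one in $z$, and smooth for $z\ne0$. A Fourier series in $(x,y)$ writes this piece as $\sum_{j,l}\phi_j(x)\phi_l(y)H_{jl}(x-y)$. Here the $\phi_j$ are exponentials times a fixed cutoff, and the $H_{jl}$ are homogeneous functions times a fixed cutoff. For every $N$,
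$$|\hat H_{jl}(\xi)|\le C_N\langle j\rangle^{-N}\langle l\rangle^{-N}\langle\xi\rangle^{-p-1}.$$
By (8), $\|\phi_j\mu\|_{H^{-s}}\le C\langle j\rangle^s\|\mu\|$. So this piece contributes $O(\|\mu\|^2)$.

Split the second piece smoothly into the ranges $|y|\asymp2^i$. Each part is a smooth function of $(x,2^{-i}y)$, with support and derivatives bounded uniformly in $i$. Expand it in the same way, and use (8) with $[\phi(2^{-i}\cdot)]=2^{-i/2}[\phi]$. Its contribution is $O(2^{-i/2}\|\mu\|^2)$, which is summable. The third piece is symmetric to the second. ∎

*Proof of Theorem 3.* For an even kernel $k$, write
$$\mathcal B(v,k)=\iint_{x\ne y}(v(x)-v(y))\cdot\nabla k(x-y)\,d\mu\,d\mu.$$
Let $v\in C_c^\infty(\Omega;\mathbb R^p)$. We have $(\Phi_t)_\#X-nF=(\Phi_t)_\#\mu+n\{(\Phi_t)_\#F-F\}$. The measure in braces has compactly supported density $-t\operatorname{div}(fv)+O(t^2)$. Minimality at $t=0$ therefore gives
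$$A'(0)=\mathcal B(v,K)=2n\int u\operatorname{div}(fv)\,dx.\tag{17}$$

Choose a smooth, bounded, connected open set $\Omega'$ with $D\subset\Omega'\Subset\Omega$. Bogovskii's theorem [3; 9, Section III.3] states that every mean-zero function in $L^q(\Omega')$ is the divergence of a field in $W_0^{1,q}(\Omega')$, with a corresponding norm bound. The field can be taken in $C_c^\infty(\Omega')$ when the function is. So we can write
$$\sigma=-\operatorname{div}(fv),\qquad\|v\|_{W^{1,1}}\le C\|\sigma\|_q.$$
Note also that $\int g\,d\mu=\int u\sigma$. It suffices to consider large $n$.

*Step 1: local bounds.* Theorem 1 gives $\|\mu\|^2\le Cn^\beta$. Let $z$ range over a compact subset of $\Omega$. Comparing with a support point in $\Omega'$ and using (8), we get $|u(x)-\psi(z)|\le C(1+\|\mu\|)\langle x\rangle^{1/2}$. So (9) holds with $a=nf(z)$ and a small fixed radius. Lemma 4 gives $0\le w\le Ch$ on compact subsets of $\Omega$.

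Consequently, for $z$ near $\overline{\Omega'}$ and $h\le\rho\le1$,
$$\rho^{-1}\mathcal T\big(u(z+\rho\,\cdot)-\psi(z)\big)\le Cb_\rho,\qquad b_\rho:=1+\rho^p\|\mu\|.$$
Put $K_\rho=(1-\theta(\cdot/\rho))K$, so that $K_\rho*\mu=\rho^{-p}\varphi(\cdot/\rho)*u$. From (7) and the decay of $\varphi$, we obtain for such $z$ and $\rho$, and all $j\ge0$,
$$\Big|\int\phi\Big(\frac{x-z}\rho\Big)d\mu\Big|\le C_\phi b_\rho,\qquad|\nabla^{j+1}K_\rho*\mu(z)|\le C_j\rho^{-j}b_\rho.\tag{18}$$
In particular, $|\mu|(B(z,5h))\le C$.

*Step 2: proof of (15).* Let $v_\rho=v*\kappa_\rho$, where $\kappa_\rho$ is a standard mollifier supported in $B_\rho$. Let $\rho$ run through $h,2h,4h,\dots,\rho_*$, where $\rho_*$ is comparable to a small constant. Telescoping gives
$$\mathcal B(v_h,K)=\mathcal B(v_h,K-K_h)+\sum_{\rho<\rho_*}\big\{\mathcal B(v_\rho,K_\rho-K_{2\rho})+\mathcal B(v_\rho-v_{2\rho},K_{2\rho})\big\}+\mathcal B(v_{\rho_*},K_{\rho_*}).$$
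We bound the four kinds of terms in turn.

- The first involves only $|x-y|\le2h$, where $|v_h(x)-v_h(y)|\le Ch^{1-p}\int_{B(x,3h)}|\nabla v|$. It is therefore at most $Ch^{1-p}\|\nabla v\|_1$.
- The integrand of $\mathcal B(v_\rho,K_\rho-K_{2\rho})$ has the form $\rho^{1-p}\int\nabla v(z):G(\frac{x-z}\rho,\frac{y-z}\rho)\,dz$, for a fixed smooth compactly supported matrix function $G$. Expand $G$ into products as in Lemma 5. By (18), the term is at most $C\rho^{1-p}b_\rho^2\|\nabla v\|_1$.
- We have $\mathcal B(v_\rho-v_{2\rho},K_{2\rho})=2\int(v_\rho-v_{2\rho})\cdot\nabla(K_{2\rho}*\mu)\,d\mu$. Write $\kappa_1-\kappa_2=\operatorname{div}\gamma$ with $\gamma\in C_c^\infty$. Then $v_\rho-v_{2\rho}=\rho^{1-p}\sum_i\partial_iv*\gamma_i(\cdot/\rho)$. The two estimates in (18) again give $C\rho^{1-p}b_\rho^2\|\nabla v\|_1$.
- In the same way, the last term is at most $Cb_{\rho_*}^2\|v\|_1$.

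Now $\sum_\rho\rho^{1-p}b_\rho^2\le C(h^{1-p}+\|\mu\|^2)\le Cn^\beta$. So (17) gives $|\int u\operatorname{div}(fv_h)|\le Ch\|v\|_{W^{1,1}}$.

To replace $v_h$ by $v$, write $u=\psi+w$ and integrate the $\psi$ term by parts:
$$\Big|\int u\operatorname{div}(f(v-v_h))\Big|\le C\|v-v_h\|_1+Ch\|v-v_h\|_{W^{1,1}}\le Ch\|v\|_{W^{1,1}}.$$
Thus $|\int g\,d\mu|\le Ch\|\sigma\|_q$, which is (15).

*Step 3: proof of (16).* By (15) and density, we may assume that $\sigma$ and $v$ are smooth. Apply Theorem 1(a) to the distribution $(\Phi_t)_\#F$. For small fixed $t$, this gives
$$\liminf_nn^{-\beta}A(t)\ge\Psi(t):=c_p\int f^\beta\det(\mathrm{Id}+t\nabla v)^{1/p}dx.$$
By Theorem 1(b), $n^{-\beta}A(0)\to\Psi(0)$. Lemma 5 therefore yields
$$\liminf_n\ t\,n^{-\beta}A'(0)\ge\Psi(t)-\Psi(0)-Ct^2.$$
Letting $t\to0$ from both sides, and then integrating by parts,
$$n^{-\beta}A'(0)\to\Psi'(0)=\frac{c_p}p\int f^\beta\operatorname{div}v=\beta c_p\int f^{-1/p}\sigma.$$
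By (17), $A'(0)=-2n^2\int g\,d[F_n-F]$. This proves (16). ∎

### 2.3 Comparison with MC and QMC methods

The table collects the rates, under the hypotheses of each theorem. Monte Carlo (MC) has error of order $n^{-1/2}$, and the bound (1) improves on this only logarithmically.

| Integrands | Error of support points | Sharpness |
|---|---|---|
| Unit ball of $\mathcal G_p$ | $(c_p\int f^{1-1/p}+o(1))^{1/2}\,n^{-1/2-1/(2p)}$ | Exact constant |
| $C^t$, $0<t\le p$ | $n^{-t/p}(\log n)^C$ | Optimal up to logarithms |
| $C^t$, $t>p$ | $n^{-1}(\log n)^C$ | Optimal for equal weights, up to logarithms |
| Potentials in Theorem 3 | $n^{-1-1/p}$ | Exact leading term |

For a normal target and an integrand with $p$ derivatives, support points thus attain the classical quasi-Monte Carlo (QMC) rate up to logarithms. They do so without a transformation to the unit cube, and the same points adapt to every smoothness $t$.

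Theorem 3 goes below the classical QMC rate, and also shows where the gain ends. Unless $f$ is constant on $\Omega$, the limit (16) is nonzero for some infinitely differentiable $g$.

## 3. Conclusion and future work

We have found the exact worst-case error of support points under the weakest possible tail bound, their optimal rate on Hölder classes for normal-type targets, and the leading term of their error for potentials of interior densities.

Several questions remain. Theorem 2 does not cover densities with a hard boundary, such as the uniform or exponential laws, and its power of $\log n$ is not optimized. For even $p$, the condition on $g$ in Theorem 3 is nonlocal, and does not cover all smooth compactly supported functions. We have not tracked how the constants in the upper bounds grow with $p$. Finally, the results concern global minimizers, while the algorithms of [15] are only guaranteed to find stationary point sets. The same issue arises for the halftoning algorithms that use this energy [8, 11].
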